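# Flavour-singlet penguin amplitudes in non-leptonic B-decays at two loops in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** I extend the NNLO calculation of the penguin amplitudes in QCD factorisation to the flavour-singlet configuration, which contributes when the emitted meson is an $\eta$, $\eta'$, $f_0$ or $f_2$. I derive the ${\cal O}(\alpha_s^2)$ quark kernels of the current-current and chromomagnetic operators for both parities. The dependence on the charm mass is analytic, for the kernels and for all their Gegenbauer coefficients. The result gives the leading quark contribution to the form-factor term of $\alpha_3^c-\alpha_3^u$, which enters the direct CP asymmetries in $\bar B\to\bar K\eta^{(\prime)}$.

## 1. Introduction

Direct CP violation in charmless $B$-decays depends on the strong phases of tree and penguin amplitudes. QCD factorisation [1] makes these phases calculable in the heavy-quark limit. They start at one loop, so their first correction requires a two-loop calculation.

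The tree amplitudes are known at this order [2]. Ref. [3] reported on the corresponding calculation of the penguin amplitudes $a_4^{u,c}$ and of $a_1(D\pi)$. Both have since been completed [4–7], with the convolution for $a_4^c$ given as an interpolation in the charm mass.

These penguin calculations treat the case in which the quark and antiquark produced by the gluons enter different mesons. A flavour-neutral meson can also absorb both of them. For the current-current operators this contraction first appears at two loops, and to my knowledge it has not been calculated in QCD factorisation. In this article I calculate it, together with the contribution of the chromomagnetic operator at the same order.

## 2. Theoretical Framework

We consider $b\to s$ transitions; the kernels for $b\to d$ are the same. The operator basis and its $\overline{\rm MS}$ renormalisation are those of [8],

$$
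{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}\sum_{p=u,c}V_{pb}V_{ps}^*\Big[C_1Q_1^p+C_2Q_2^p+\sum_{i=3}^6C_iQ_i+C_8Q_8\Big]+{\rm h.c.},
$$

$$
\begin{aligned}
Q_{1,2}^p&=(\bar s_L\gamma^\mu\{T^a,1\}p_L)(\bar p_L\gamma_\mu\{T^a,1\}b_L),\\
Q_{3,4}&=(\bar s_L\gamma^\mu\{1,T^a\}b_L)\sum_q\bar q\gamma_\mu\{1,T^a\}q,\\
Q_8&=-\frac{g_s}{16\pi^2}m_b\,\bar s_L\sigma_{\mu\nu}G^{\mu\nu}b_R ,
\end{aligned}
$$

with $iD_\mu=i\partial_\mu+g_sA_\mu$. The operators $Q_{5,6}$ follow from $Q_{3,4}$ by $\gamma^\mu\otimes\gamma_\mu\to\gamma^\mu\gamma^\nu\gamma^\rho\otimes\gamma_\mu\gamma_\nu\gamma_\rho$.

In $D=4-2\epsilon$ dimensions we write

$$
Q_5=Q_A+(10-6\epsilon)Q_3, \tag{1}
$$

where $Q_A$ contains the antisymmetrised products $\gamma^{\mu\nu\rho}\otimes\gamma_{\mu\nu\rho}$.

The partonic process is $b(p_b)\to s(p)+q(uq)+\bar q(\bar uq)$, with $p^2=q^2=0$, $\bar u=1-u$, and the pair in a colour singlet. The kernels are defined by writing the hard amplitude in terms of tree-level matrix elements,

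$$
{\cal A}=\tfrac12T^V(u)\langle Q_3\rangle+\tfrac1{12}T^A(u)\langle Q_A\rangle . \tag{2}
$$

Their convolutions with the light-cone distribution amplitude (LCDA) of the emitted meson are the form-factor terms of $a_3^p\pm a_5^p$ in the notation of [9]. For $\eta^{(\prime)}$ one has $\alpha_3^p\supset\int_0^1du\,T^A\phi$, whereas $T^V$ applies to mesons of natural parity.

The charm mass is treated as a hard scale, and the singlet axial decay constants are defined in Larin's scheme [10]. We set $m_b=1$ and use

$$
a=\frac{\alpha_s}{4\pi},\quad L=\ln\frac{\mu^2}{m_b^2},\quad z_p=\frac{m_p^2}{m_b^2}-i0,\quad C_o=C_2-\frac{C_1}{2N_c},\quad C_s=C_2+C_FC_1 .
$$

## 3. Motivation for the Singlet Kernels

Through ${\cal O}(\alpha_s)$ the kernels $T^{V,A}$ contain only the small coefficients $C_{3-6}$ and do not depend on the flavour $p$. There are three reasons to go further.

- The large coefficient $C_2$ first enters at two loops, so this order need not be a small correction.
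- The difference between the charm and up kernels, which feeds into direct CP asymmetries, starts at the same order.
- The spectator-scattering term of order $\alpha_s^2C_{1,2}$ is known [11], but the accompanying form-factor term is not.

The closest earlier work is by Beneke and Neubert [11]. They set up factorisation for singlet mesons and pointed to the two-loop charm diagrams, but did not calculate them. Other aspects of the singlet amplitude are treated in [12]. The transition $b\to sg^*g^*$ was studied in [13]. Ref. [14] attached it to a quark-triangle model of the $\eta'$, keeping only gluon virtualities above $m_b$.

## 4. Details of the Calculation and Results

### Diagrams and numerators

A colour-singlet quark line must be connected to the rest of the diagram by at least two gluons. At ${\cal O}(\alpha_s^2)$ there are exactly two, with colour factor $\delta^{ab}/(2N_c)$, so all non-abelian vertices drop out. Tadpole contractions of $Q_{1,2}^p$ vanish by chirality. Two classes remain:

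1. One gluon comes from the quark loop or from $Q_8$, and the other from the $b$- or $s$-quark.
2. Both gluons come from the quark loop.

We begin with the first class. Let the gluon from the weak vertex have momentum $k=q-l$ and index $\mu$, and the other gluon momentum $l$ and index $\nu$. A hat denotes contraction with Dirac matrices. Including the propagator and the quark coupling of the first gluon, the weak vertex is $aC_oP\,\gamma^\mu P_L$ for the quark loop and $aC_8(2/k^2)\,\hat k\gamma^\mu P_R$ for $Q_8$, up to terms proportional to $k^\mu$. Here

$$
P(k^2)=\frac2{3\epsilon}-4(1-\epsilon)e^{\epsilon(L+\gamma_E)}\Gamma(\epsilon)\int_0^1dx\,x\bar x\,(z-x\bar xk^2)^{-\epsilon}, \tag{3}
$$

whose first term is the $Q_4$ counterterm.

We decompose $l=\alpha p+\beta q+l_\perp$ and define $\lambda=l_\perp^2/(D-2)$. The denominators are

$$
D_y=(l-yq)^2=l^2-y\alpha,\qquad k^2=D_1,\qquad D_s=l^2+\beta,\qquad D_b=k^2-\beta .
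$$

The collinear spinors of the pair are annihilated by $\hat q$. Hence, in any dimension,

$$
\bar u_q\gamma_\mu v_q=jq_\mu,\qquad \bar u_q\gamma_{\mu\rho\nu}v_q=q_\mu\omega_{\rho\nu}+q_\rho\omega_{\nu\mu}+q_\nu\omega_{\mu\rho},
$$

with $\omega$ antisymmetric and transverse. With $\hat\omega=\omega_{\mu\nu}\gamma^\mu\gamma^\nu$ we have $\langle Q_3\rangle=j\,\bar u_s\hat qP_Lu_b$ and $\langle Q_A\rangle=3\bar u_s\hat q\hat\omega P_Lu_b$.

The two orderings of the gluons on the light line give

$$
\frac{Y_{\mu\nu}-jM_{\mu\nu}(u)}{D_u}+\frac{Y_{\mu\nu}+jM_{\mu\nu}(\bar u)}{D_{\bar u}}, \tag{4}
$$

where $w_\nu=l^\rho\omega_{\rho\nu}$ and

$$
\begin{aligned}
Y_{\mu\nu}&=q_\mu w_\nu-q_\nu w_\mu-\tfrac\alpha2\omega_{\mu\nu},\\
M_{\mu\nu}(u)&=(l-uq)_\mu q_\nu+(l-uq)_\nu q_\mu-\tfrac\alpha2g_{\mu\nu}.
\end{aligned}
$$

The tensor (4) is transverse to $k^\mu$ and $l^\nu$. The result is therefore gauge independent, and the omitted $k^\mu$ terms do not contribute.

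For a weak vertex $F(k^2)\Gamma^\mu$, the tensor (4) is contracted with

$$
\bar u_s\Big[\frac{(2p^\nu+\gamma^\nu\hat l)\Gamma^\mu}{D_s}+\frac{\Gamma^\mu(2p_b^\nu-\hat l\gamma^\nu)}{D_b}\Big]u_b
$$

and integrated with $\frac{aC_F}{2N_c}\int[dl]\,F/l^2$, where $[dl]=e^{\epsilon(L+\gamma_E)}d^Dl/(i\pi^{D/2})$. This gives

$$
T^A=\frac{aC_F}{N_c}[t(u)+t(\bar u)],\qquad T^V=\frac{aC_F}{N_c}[v(u)-v(\bar u)],
$$

$$
t=2\sum_{X=s,b}\int\frac{[dl]\,F\,n_X^A}{l^2D_uD_X},\qquad v=-\sum_{X=s,b}\int\frac{[dl]\,F\,n_X^V}{l^2D_uD_X}. \tag{5}
$$

To find the numerators, we use the equations of motion, the angular average $\hat l_\perp\hat w\to\lambda\hat\omega$, and

$$
\begin{gathered}
2p^\nu Y_{\mu\nu}=-w_\mu,\qquad 2p^\nu M_{\mu\nu}=2(\beta-u)q_\mu+l_{\perp\mu},\qquad q^\nu Y_{\mu\nu}=q^\nu M_{\mu\nu}=0,\\
Y_{\mu\nu}\gamma^\mu\gamma^\nu=2\hat q\hat w-\tfrac\alpha2\hat\omega,\qquad M_{\mu\nu}\gamma^\mu\hat l\gamma^\nu=2D_u\hat q+(1-\epsilon)\alpha\hat l .
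\end{gathered}
$$

The matrix $Y_{\mu\nu}\gamma^\mu\gamma^\nu$ commutes with $\hat l$ and $\hat q$. One obtains

| $\Gamma^\mu$ | $n_s^A$ | $n_b^A$ | $n_s^V$ | $n_b^V$ |
|---|---|---|---|---|
| $\gamma^\mu P_L$ | $-2\lambda-\frac12\alpha\beta$ | $-2\lambda-\frac12\alpha\beta$ | $2(\beta-u)+\alpha\beta$ | $2(\beta-u)-\alpha\beta$ |
| $\hat k\gamma^\mu P_R$ | $\lambda-\frac12\alpha l^2$ | $\lambda+\frac12\alpha k^2$ | $-2\lambda+\alpha l^2$ | $-2\lambda+\alpha k^2$ |

The entries $n^A$ are exact in $D$. In $n^V$ we have dropped multiples of $D_u$, which cancel in $v(u)-v(\bar u)$, and ${\cal O}(\epsilon)$ terms, which multiply convergent integrals.

There are no infrared poles. For soft $l$ and for $l\parallel p$, only the term $-2u$ in $n^V$ is singular. In these regions $u/D_u\to-1/\alpha$, so the singularity cancels under antisymmetrisation. For $l\parallel q$ the two emissions cancel, because

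$$
\frac1{D_s}+\frac1{D_b}=\frac{l^2+k^2}{D_sD_b}. \tag{6}
$$

Only $n^A$ in the first row produces an overall ultraviolet divergence.

### The integrals

It is enough to treat $F=(-k^2)^{-\delta}$ for general $\delta$, as is done in bubble-chain calculations [15]. Denote the integral in (5) with this $F$ and numerator $N$ by $[N]_X$, and let $\kappa=\delta+\epsilon$.

We write $1/(l^2D_u)=u^{-1}\int_{\bar u}^1dy\,D_{1-y}^{-2}$. We then include $k^2$ with a Feynman parameter $\xi$ and $D_X$ with a parameter $x$. The resulting mass terms are

$$
\Delta_s=-x\bar x(1-\xi y)-i0,\qquad \Delta_b=x(1-\bar x\xi y).
$$

After the shift of $l$, the numerators become $\lambda\to l^2/D$, $\alpha\beta\to2l^2/D+\Delta_X$ and $\beta\to\mp\Delta_{s,b}/x$. Therefore

$$
[1]_X=-K_X^{10},\quad[\lambda]_X=\tfrac12K_X^{00},\quad[\alpha\beta]_X=(1-\kappa)K_X^{00},\quad[\beta]_{s,b}=\pm\kappa K_{s,b}^{01},
$$

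$$
K_X^{mn}=\frac{e^{\epsilon(L+\gamma_E)}\Gamma(\kappa+m)}{u\,\Gamma(\delta)}\int_{\bar u}^1dy\int_0^1d\xi\,\xi\bar\xi^{\delta-1}\int_0^1dx\,\frac{\bar x^{1+\delta}}{x^n\Delta_X^{\kappa+m}} . \tag{7}
$$

For $\epsilon=0$ and generic $\delta$, expansion in $y$ turns the $x$ and $\xi$ integrals into Beta functions:

$$
K_X^{mn}=\frac1u\int_{\bar u}^1dy\sum_{i\ge0}(i+1)\Gamma(\delta+m+i)\,y^i\times
\begin{cases}\dfrac{(-1)^me^{i\pi\delta}B(1-\delta-m-n,2-m)}{\Gamma(2+\delta+i)},&X=s,\\[3mm]
\dfrac{\Gamma(1-\delta-m-n)}{\Gamma(3+i-m-n)},&X=b.\end{cases}
$$

For $m=0$ the $y$-integral gives $\sum_{j\le i}\bar u^j$, and the sum over $i\ge j$ telescopes. For $m=1$ only $uK_X^{10}$ is needed, so the soft endpoint $y=1$ contributes a term independent of $u$. With $\simeq$ denoting equality up to such terms,

$$
K_X^{00}=\frac{E_X}{(1-\delta)(2-\delta)},\qquad K_{s,b}^{01}=-\frac{E_{s,0}}{\delta(1-\delta)},\qquad uK_{s,b}^{10}\simeq\mp\frac{E_{s,0}}\delta .
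$$

For $0<{\rm Re}\,\delta<1$ the three functions are

$$
\begin{aligned}
E_s&=e^{i\pi\delta}\sum_{j\ge0}\frac{\bar u^j}{j+\delta}=\int_1^\infty d\tau\,\frac{(-\tau-i0)^{-\delta}}{\tau-\bar u},\\
E_b&=\frac\pi{\sin\pi\delta}\frac{1-u^{1-\delta}}{\bar u}=\int_0^\infty\frac{d\sigma\,\sigma^{1-\delta}}{(1+\sigma)(u+\sigma)},\\
E_0&=\frac{\pi\,u^{-\delta}}{\sin\pi\delta}=\int_0^\infty\frac{d\sigma\,\sigma^{-\delta}}{u+\sigma}.
\end{aligned} \tag{8}
$$

The first row of the table now gives

$$
\begin{aligned}
t_\delta&=-\Big(\frac2{1-\delta}-\frac1{2-\delta}\Big)(E_s+E_b),\\
v_\delta&\simeq\Big(\frac2\delta+\frac2{1-\delta}\Big)(E_s-E_0)-\frac{E_s-E_b}{2-\delta}.
\end{aligned} \tag{9}
$$

### The chromomagnetic operator

By (6), the sum $[\lambda]_s+[\lambda]_b$ converges at $\delta=1$. Near this point, (8) gives $E_s+E_b=(\delta-1)h/(2\bar u)+\dots$, where

$$
h(u)=\ln^2u+2i\pi\ln u+2\,{\rm Li}_2(\bar u).
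$$

The sum therefore equals $-h/(4\bar u)$. The other two integrals reduce to differences of bubbles by $\bar u\alpha=D_u-k^2$ and $u\alpha=l^2-D_u$:

$$
\int\frac{[dl]\,\alpha}{k^2D_uD_s}=\int\frac{[dl]\,\alpha}{l^2D_uD_b}=\frac{\ln u}{\bar u}.
$$

With $F=2/k^2$ we obtain

$$
t_8(u)=\frac{h(u)}{\bar u},\qquad v_8(u)=\frac{h(u)-4\ln u}{\bar u}. \tag{10}
$$

### The massless loop

For $z=0$, eq. (3) reads $P=\frac2{3\epsilon}\big[1-c\,e^{\epsilon L}(-k^2)^{-\epsilon}\big]$, with

$$
\ln c=\tfrac23\epsilon+\big(\tfrac{11}9-\tfrac12\zeta_2\big)\epsilon^2+\dots
$$

We introduce the function

$$
G(\kappa,\epsilon)=\tfrac12\kappa(3-\kappa)\big(c^{1/\epsilon}e^L\big)^{\delta}\big(K_s^{00}+K_b^{00}\big)=\sum_{m,n}G_{mn}\kappa^m\epsilon^n ,
$$

which is analytic at the origin. Then

$$
t=-\frac4{3\epsilon^2}\Big[G(\epsilon,\epsilon)-\frac12G(2\epsilon,\epsilon)\Big]
=-\frac23\Big[\frac{G_{00}}{\epsilon^2}+\frac{G_{01}}\epsilon+G_{02}-2G_{20}\Big]+{\cal O}(\epsilon).
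$$

The mixed coefficient $G_{11}$ cancels, so $G$ is needed only on the two axes. The pole of (7) at $\kappa=0$ and the expansion of (8) give

$$
\begin{aligned}
G(0,\epsilon)&=\frac{3e^{\epsilon\gamma_E}}{c\,\Gamma(3-\epsilon)}=\tfrac32+\tfrac54\epsilon-\tfrac38\epsilon^2+\dots,\\
G(\kappa,0)&=e^{\kappa L}\big(\tfrac32+\tfrac{11}4\kappa+\tfrac{27}8\kappa^2\big)\big(1+\tfrac12b_1\kappa+\tfrac12b_2\kappa^2\big)+\dots,
\end{aligned}
$$

where

$$
b_1=i\pi-\frac{1-2u}{\bar u}\ln u,\qquad b_2=-\frac{\pi^2}3-i\pi\ln u-{\rm Li}_2(\bar u)-\frac{u\ln^2u}{2\bar u}.
$$

The poles of $t$ are $-1/\epsilon^2-5/(6\epsilon)$. They are independent of $u$ and $L$, as renormalisability requires. The finite part is

$$
t(u,0)=L^2+\tfrac{11}3L+\tfrac{19}4+\big(L+\tfrac{11}6\big)b_1+b_2 . \tag{11}
$$

The vector kernel converges, so we can insert $P=\frac23[\ln(-k^2)-L-\frac23]$ directly. Expanding $v_\delta\simeq v_0+\delta v_1$ gives

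$$
v(u,0)=-\tfrac23\big[(L+\tfrac23)v_0+v_1\big],\qquad v_0=-h+\frac{\ln u}{2\bar u}, \tag{12}
$$

$$
v_1=2\,{\rm Li}_3(\bar u)-2i\pi\,{\rm Li}_2(\bar u)+\frac{\ln^3u}3+\frac{4\pi^2}3\ln u-\frac34h+\frac{\ln u-\ln^2u}{4\bar u}.
$$

### The massive loop

Let $\rho=z/k^2$, $r=\sqrt{1-4\rho}$ and $\ell=\ln\frac{r+1}{r-1}$. The difference between the massive and massless loops is

$$
\begin{aligned}
\Delta P&=4\int_0^1dx\,x\bar x\ln\Big(1-\frac\rho{x\bar x}\Big)=\tfrac23\big[(1+2\rho)r\ell+\ln(-\rho)\big]-\tfrac83\rho\\
&=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\delta}{2\pi i}\,\tilde P(\delta)(-\rho)^\delta,\qquad \tilde P(\delta)=\frac{4\pi B(2-\delta,2-\delta)}{\delta\sin\pi\delta}.
\end{aligned} \tag{13}
$$

It falls off as $1/k^2$, so its contribution follows from the four-dimensional result (9). Multiplying the Mellin integrand by $1/\delta$, $1/(1-\delta)$ or $1/(2-\delta)$ turns $\Delta P$ into

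$$
\begin{aligned}
f_0&=\int_1^\infty\frac{dy}y\Delta P(\rho/y)=\tfrac13\big[\ln^2(-\rho)-\ell^2\big]+\tfrac29\big[(5+4\rho)r\ell+5\ln(-\rho)\big]-\tfrac{16}9\rho,\\
f_1&=\int_0^1dy\,\Delta P(\rho/y)=\tfrac23\big[r^3\ell+\ln(-\rho)\big]+\tfrac{16}3\rho,\\
f_2&=\int_0^1dy\,y\,\Delta P(\rho/y)=\tfrac13\big[(1+2\rho)r\ell+\ln(-\rho)\big]-2\rho^2\ell^2-\tfrac{10}3\rho ,
\end{aligned}
$$

respectively. These integrals can be verified with $\rho\partial_\rho\ell=-1/r$ and $\rho\partial_\rho r=-2\rho/r$.

The integral representations in (8) now give the exact mass dependence:

$$
t(u,z)=t(u,0)-\int_1^\infty d\tau\,\frac{2f_1-f_2}{\tau-\bar u}-\int_0^\infty d\sigma\,\frac{\sigma\,(2f_1-f_2)}{(1+\sigma)(u+\sigma)}, \tag{14}
$$

$$
v(u,z)=v(u,0)+\int_1^\infty d\tau\,\frac{2f_0+2f_1-f_2}{\tau-\bar u}-\int_0^\infty\frac{d\sigma}{u+\sigma}\Big[2f_0+2f_1-\frac{\sigma f_2}{1+\sigma}\Big]. \tag{15}
$$

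The argument of the $f_i$ is $\rho=z/\tau$ in the first integral of each line and $\rho=-z/\sigma$ in the second.

### Two gluons on the quark loop

For the second class we expand the chain of loop propagators in antisymmetrised products $\gamma_{(n)}$, with $n\le5$. The chiral projectors remove even $n$, and Furry's theorem removes $n=1,5$. Since $\gamma_\mu\gamma_{(3)}\gamma^\mu=2(1+\epsilon)\gamma_{(3)}$, this class contributes $(1+\epsilon)c_AC_s/N_c$ to $T^A$. Here $c_A$ is the bare two-gluon matrix element

$$
\langle q\bar q|\,\bar p\gamma_{\mu\rho\nu}p\,|0\rangle=c_A\,\bar u_q\gamma_{\mu\rho\nu}v_q .
$$

All invariants of the external momenta vanish, and $\hat q$ annihilates the spinors. For a loop mass $m\ne0$ we may therefore set $q=0$.

Let $S(k')=(\hat k'-m)^{-1}$. The rank-three part of $\int[dk']\,S(k')\gamma^\nu S(k'+l)\gamma^\mu S(k')$ is $R\,l_\rho\gamma^{\nu\rho\mu}$, where

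$$
R=-l^2e^{\epsilon(L+\gamma_E)}\Gamma(1+\epsilon)\int_0^1dx\,x\bar x\,(m^2-x\bar xl^2)^{-1-\epsilon}.
$$

The Dirac trace supplies a factor $4\cdot3!$, the colour trace $\frac12$, the two terms in (4) a factor 2, and the angular average $1/D$. With $L_m=\ln(\mu^2/m^2)$,

$$
\begin{aligned}
c_A&=-a^2C_F\frac{24}D\int[dl]\frac R{(l^2)^2}
=-a^2C_F\frac{24}D\,e^{2\epsilon(L_m+\gamma_E)}\frac{\Gamma(2\epsilon)B(1+\epsilon,1+\epsilon)}{1-\epsilon}\\
&=a^2C_F\Big(-\frac3\epsilon+\frac32-6L_m\Big)+{\cal O}(\epsilon).
\end{aligned} \tag{16}
$$

For charm, the finite part of $(1+\epsilon)c_A$ is the desired contribution.

For the up quark, $m$ serves as an infrared regulator. We must subtract the matrix element of the $\bar uu$ operator already present in the tree amplitude $\alpha_2$. Its singlet matrix element starts at two loops, so only the constant tree kernel $C_s/N_c$ enters, and the operator is the local axial current. Larin's pure-singlet counterterm is $a^2C_F(3/\epsilon+3/2)$ per flavour [10], which leaves the renormalised matrix element $a^2C_F(3-6L_m)$. The regulator cancels in the difference.

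In units of $a^2C_sC_F/N_c$ the two results are

$$
d_c=-\tfrac32-6L+6\ln z_c,\qquad d_u=-\tfrac92 . \tag{17}
$$

### Renormalised kernels

The remaining poles are removed by the counterterm $a^2(Z_5Q_5+Z_3Q_3)$. Finiteness of $T^A$ requires

$$
12Z_5=\frac{C_F}{N_c}\Big[C_o\Big(\frac2{\epsilon^2}+\frac5{3\epsilon}\Big)+\frac{3C_s}\epsilon\Big]. \tag{18}
$$

By (1), $Z_3$ must cancel the poles of $(10-6\epsilon)Z_5$, and the finite part of this product remains in $T^V$. Collecting all terms gives the main result:

$$
\boxed{\begin{aligned}
T^A&=a^2\frac{C_F}{N_c}\Big\{C_o\big[t(u,z_p)+t(\bar u,z_p)\big]+C_s\,d_p+C_8\big[t_8(u)+t_8(\bar u)\big]\Big\},\\
T^V&=a^2\frac{C_F}{N_c}\Big\{C_o\big[v(u,z_p)-v(\bar u,z_p)-\tfrac53\big]-3C_s+C_8\big[v_8(u)-v_8(\bar u)\big]\Big\}.
\end{aligned}} \tag{19}
$$

The functions are given in (10)–(12), (14), (15) and (17). Their endpoint singularities are logarithmic, so the convolutions with leading-twist LCDAs converge. For $\omega$ and $\phi$, whose LCDAs are symmetric, only the real, $p$-independent constants in $T^V$ survive.

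### Convolution with the LCDA

Let $\langle\cdot\rangle_n$ denote integration over $u$ with the weight

$$
6u\bar u\,C_n^{3/2}(2u-1)=\sum_{j=2}^{n+3}c_{nj}\bar u^{j-1}.
$$

Integrating (8) gives, for every $n$,

$$
\begin{gathered}
\langle E_s\rangle_n=e^{i\pi\delta}\sum_jc_{nj}\frac{\psi(j)-\psi(\delta)}{j-\delta},\qquad
\langle E_0\rangle_n=\frac{(-1)^n\pi}{\sin\pi\delta}\sum_j\frac{c_{nj}}{j-\delta},\\
\langle E_b\rangle_n=\frac{3\pi}{\sin\pi\delta}\prod_{j=0}^n\frac{1-\delta-j}{3-\delta+j}.
\end{gathered}
$$

The last formula follows from $C_n^{3/2}=P_{n+1}'$ and the Mellin moments of the Legendre polynomials.

The Beta function in (13) grows as $4^\delta$ up to powers. For $z<1/4$ we may therefore close the contour to the right and obtain the convergent series

$$
\langle t(u,z)\rangle_n=\langle t(u,0)\rangle_n-\sum_{j\ge1}\mathop{\rm Res}_{\delta=j}\big[z^\delta\tilde P(\delta)\langle t_\delta\rangle_n\big], \tag{20}
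$$

and likewise for $v$ with odd $n$. No interpolation in $z$ is needed.

The results are also iterated integrals with rational weights. The substitution $\rho=-x/(1-x)^2$ gives $r=(1+x)/(1-x)$ and $\ell=-\ln x$. Hence (14) and (15) are Goncharov polylogarithms of weight at most three, with alphabet

$$
\{x,\ 1-x,\ z(1-x)^2+\chi x\},\qquad \chi\in\{1,u,\bar u\}.
$$

Integrating over $u$ first produces only rational functions and $\ln(1-\rho/z)$. Every Gegenbauer coefficient therefore has weight at most four and involves only $\chi=1$.

### Checks

**One-loop kernel.** For $F=1$ the finite parts are $t^{(1)}=-3L-8-\frac32b_1$ and $v_0$. The combination $-\frac32[b_1(u)+b_1(\bar u)]+v_0(u)-v_0(\bar u)$ reproduces the vertex function $g(u)$ of [1,9], including its imaginary part.

**Anomalous dimensions.** Evanescent operators do not contribute to the two-loop mixing of $Q_{1,2}$ into $Q_{3,5}$ [8]. These anomalous dimensions are therefore four times the simple poles of $Z_{3,5}$. From (18),

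$$
\gamma_{13}^{(1)}=-\frac{1412}{243},\quad\gamma_{15}^{(1)}=\frac{134}{243},\quad\gamma_{23}^{(1)}=-\frac{416}{81},\quad\gamma_{25}^{(1)}=\frac{56}{81}.
$$

All four agree with [8].

**Axial decoupling.** The finite part of (16) is $(\alpha_s/\pi)^2[\ln(m/\mu)+\frac18]$, the known heavy-quark decoupling coefficient [16].

**Large mass.** For $z\to\infty$ and $\mu=m$, the residue of the Mellin integral at $\delta=0$, added to (11), gives $t\to\frac23t^{(1)}-\frac{91}{36}$. The same limit follows independently from expanding (5) by regions. The vacuum region gives $-\epsilon^{-2}\exp[-\frac76\epsilon+(\frac{133}{72}+\zeta_2)\epsilon^2]$, and the region $l\sim m_b$ gives $\frac23(1-\frac12\zeta_2\epsilon)(-3/\epsilon+t^{(1)})$. Their sum reproduces the poles and the finite part, which tests the constant in (11).

## 5. The decay $\bar B\to\bar K\eta^{(\prime)}$

For asymptotic distribution amplitudes the two-gluon LCDA of the $\eta^{(\prime)}$ vanishes. The contribution of $Q_{1,2}^p$ and $Q_8$ to the form-factor term is then

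$$
\delta\alpha_3^p=a^2\frac{C_F}{N_c}\Big\{2C_o\langle t(u,z_p)\rangle_0+C_s\,d_p+2C_8(\pi^2-6-3i\pi)\Big\}.
$$

For $n=0$, the mass correction in (20) is the sum of the residues at positive integers of

$$
\frac{6z^\delta B(1-\delta,1-\delta)}{\delta(2-\delta)(3-2\delta)}\Big\{\pi(\cot\pi\delta+i)\Big[2\frac{\psi(\delta)-\psi(2)}{\delta-2}-1\Big]+\frac{(1-\delta)\pi^2}{\sin^2\pi\delta}\Big\}.
$$

With $L_z=\ln z$, the first terms are

$$
\begin{aligned}
\langle t\rangle_0={}&L^2+\big(\tfrac{23}6+i\pi\big)L+\tfrac{211}{36}-\tfrac{\pi^2}2+\tfrac83i\pi+4z(\pi^2-6-3i\pi)\\
&+z^2\Big[2L_z^3+(15-12\zeta_2)L_z^2+(48\zeta_2+24\zeta_3-75)L_z+\tfrac{243}2-156\zeta_2-60\zeta_3+156\zeta_4\\
&\qquad\quad+i\pi\big((36-24\zeta_2)L_z-78+36\zeta_2+24\zeta_3\big)\Big]\\
&+z^3\Big[8L_z^2-\tfrac{16}3L_z+\tfrac{124}9\Big]+{\cal O}(z^4L_z^2).
\end{aligned}
$$

To indicate the size, take the round values $\mu=m_b$, $\alpha_s=0.22$, $z_c=0.1$, $C_1=-0.3$, $C_2=1$ and $C_8=-0.15$. Then

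$$
\delta\alpha_3^u\approx(-0.26+2.78\,i)\times10^{-3},\qquad\delta\alpha_3^c\approx(-1.15+1.87\,i)\times10^{-3}.
$$

The real parts depend on the scheme and must be combined with Wilson coefficients and decay constants defined as in Section 2.

The imaginary part of the one-loop form-factor term is $-3\pi a(C_F/N_c)(C_4+10C_6)$, about $5\times10^{-3}$ for $C_4+10C_6=-0.07$. The new terms increase it by roughly one third for charm and one half for up. The difference $\delta\alpha_3^c-\delta\alpha_3^u\approx-0.9\,(1+i)\times10^{-3}$ has about one tenth the modulus of $a_4^c-a_4^u$ at NNLO [6]. In $\bar B\to\bar K\eta'$ it enters coherently for all three light flavours.

Two ingredients of the full NNLO form-factor term are not calculated here. One is the two-loop insertion of $Q_{3-6}$, which has small coefficients and cancels in $\alpha_3^c-\alpha_3^u$. The other is the two-gluon kernel, which is needed for non-asymptotic $\eta^{(\prime)}$ distribution amplitudes and for the gluonic components of $f_0$ and $f_2$. A prediction of CP asymmetries also requires the spectator terms and power corrections discussed in [11].
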